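\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\ot}{\otimes}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Abelian Subgroups and the Largest Character Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
A finite group $G$ has an abelian subgroup whose index is at most a fixed power of its largest character degree $b(G)$. For $p$-groups, Isaacs and Passman obtained the exponent $4$ in 1965 and left the best exponent open. We show that the best exponent is $2+p^{-1+o(1)}$, both for $p$-groups and for all groups whose order has no prime divisor below $p$. For the upper bound, we find an abelian subnormal subgroup of index at most $b(G)^{2+2/(p-1)}$ in every such solvable group. This lowers the exponent for groups of odd order from $6$ to $3$. For the lower bound, we construct $p$-groups of class two in which all abelian subgroups have index at least $b(G)^{2+c/(p\log^{11}p)}$, with $c>0$ absolute.
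\end{abstract}

\noindent\textbf{Key words:} character degree, abelian subgroup, space of alternating forms, exterior algebra.

\noindent 2020 Mathematics Subject Classification: 20C15, 20D15, 15A75, 05D05.

\section{Introduction}
\subsection{Largest Character Degree}
All groups are finite, characters are complex, and logarithms are natural. Let $b(G):=\max\{\chi(1)\mid\chi\in\Irr(G)\}$. Every abelian subgroup of $G$ has index at least $b(G)$. Conversely, Isaacs and Passman \cite{IP65} proved that a $p$-group has an abelian subgroup of index at most $b(G)^4$, see also \cite[Theorem~12.26]{Isa}. They did not determine the best possible exponent. It is at least $2$: there is a three-generator group of order $p^6$ and class two with $b(G)=p$ and no abelian subgroup of index $p$, and one can take its direct powers.

For other groups, bounds have been obtained by applying their theorem to the Sylow subgroups of the Fitting subgroup $\mathbf{F}(G)$. The index $|G:\mathbf{F}(G)|$ is at most $b(G)^2$ for groups of odd order \cite{Esp}, at most $b(G)^3$ for solvable groups \cite{MW}, and at most $b(G)^4$ in general \cite{CHMN}. This gives abelian subnormal subgroups of index at most $b(G)^6$, $b(G)^7$ and $b(G)^8$ respectively, see \cite[Theorem~8]{CHMN}. Even Gluck's conjectured inequality $|G:\mathbf{F}(G)|\leq b(G)^2$ for solvable groups \cite{Glu} gives only the exponent $6$ in this way.

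\subsection{Space of Alternating Forms}
The commutator map of a $p$-group $G$ of class two and exponent $p$ gives a linear space of alternating forms on $G/Z(G)$. If $\rho$ is the largest rank of a form in this space, then $b(G)^2=p^{\rho}$. Abelian subgroups containing $Z(G)$ correspond to subspaces that are isotropic for all the forms.

Over a large field, the radical of a form of largest rank is such a subspace. This argument goes back to Flanders \cite{Fla} and, for Lie algebras, to Duflo and Vergne \cite{DV}. It points to the exponent $2$. Over $\FF_p$, however, all rational points may lie on the determinantal variety where the rank is smaller than the generic rank. Our goal is to measure how much this can change the exponent.

\subsection{Self-Annihilating Subspace}
Let $F$ be a vector space of dimension $m>2k$. A subspace $U\subset\Lambda^kF$ is \textbf{self-annihilating} if $U\wedge U=0$. Scott and Wilmer \cite{SW} and Woodroofe \cite{Woo} extended the Erd\H{o}s--Ko--Rado theorem by showing $\dim U\leq\binom{m-1}{k-1}$. Equality holds for $U=f\wedge\Lambda^{k-1}F$ with $0\neq f\in F$. Bulavka, Gandini and Woodroofe \cite{BGW} characterized the case of equality and proved an analogue of the Hilton--Milner theorem. We will need a stability theorem for $m=2k+1$, which we deduce from a theorem of Das and Tran \cite{DT} on families of sets.

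\subsection{Main Results}
\begin{defn}\label{gammadef}
For a prime $p$, let $\gamma_p$ be the infimum of the numbers $\gamma$ such that every $p$-group $G$ has an abelian subgroup of index at most $b(G)^\gamma$. Define $\gamma_{\geq p}$ in the same way for the solvable groups whose order has no prime divisor less than $p$.
\end{defn}

For odd $p$ solvability is automatic, by the Feit--Thompson theorem. Our results are:
\begin{itemize}
\item \textbf{Theorem \ref{upperthm}.} If $G$ is solvable and no prime less than $p$ divides $|G|$, then $G$ has an abelian subnormal subgroup of index at most $b(G)^{2+2/(p-1)}$. In particular, the bound $b(G)^3$ holds for all groups of odd order.

\item \textbf{Theorem \ref{lowerthm}.} There is an absolute constant $c_1>0$ such that for every prime $p$, there is a $p$-group $G$ of class two all of whose abelian subgroups have index at least $b(G)^{2+c_1/(p\log^{11}p)}$.

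\item \textbf{Corollary \ref{maincor}.} Both $\gamma_p$ and $\gamma_{\geq p}$ equal $2+p^{-1+o(1)}$ as $p\to\infty$.
\end{itemize}

Thus the excess of the best exponent over $2$ is determined up to a factor $O(\log^{11}p)$. We do not find the exact exponent for any single prime, and for $2$-groups our upper bound is still that of \cite{IP65}.

\subsection{Overview}
In \S\ref{sec:mean} we replace $b(G)$ by a mean character degree. In \S\ref{sec:quot} we use a minimal nonabelian quotient, as in the method of Isaacs and Passman presented in \cite[Chapter~12]{Isa}, to find a subgroup where this mean drops by nearly the square root of the index. Most of the work is for Frobenius quotients. The upper bound follows in \S\ref{sec:upper}.

In \S\ref{sec:forms} we construct spaces of alternating forms whose rank drops along prescribed hyperplanes. By Proposition \ref{formsprop}, each hyperplane through a point lowers the rank there by $2$, but adds at most $1$ to the dimension of an isotropic subspace. The lower bound follows in \S\ref{sec:lower}. The stability theorem, Proposition \ref{stabprop}, is proved in \S\ref{sec:proof}.

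\section{Mean Character Degree}\label{sec:mean}
The \textbf{Plancherel measure} on $\Irr(G)$ gives $\chi$ the weight $\chi(1)^2/|G|$. Probabilities $\PP$ and expectations $\EE$ over characters refer to this measure. It is invariant under multiplication by a linear character.

\begin{defn}
Put $h(G):=\EE\log\chi(1)^2$. Fix a prime $p$, and for a subgroup $M\leq G$ put
$$\Delta(G,M):=h(G)-h(M)-\Big(1-\frac1p\Big)\log|G:M|.$$
\end{defn}

Then $0\leq h(G)\leq 2\log b(G)$, and $\Delta(G,M)=\Delta(G,N)+\Delta(N,M)$ for $M\leq N\leq G$. Give a pair $(\chi,\psi)\in\Irr(G)\times\Irr(M)$ the weight $\chi(1)\psi(1)[\chi_M,\psi]/|G|$. By Frobenius reciprocity the two marginals are the Plancherel measures of $G$ and $M$. Hence
\begin{equation}\label{drop}
h(G)-h(M)=\EE\log\big(\chi(1)/\psi(1)\big)^2,
\end{equation}
where only pairs with $\chi$ lying over $\psi$ contribute.

We recall how Clifford theory computes this ratio for an elementary abelian quotient. Write $[x,y]=xyx^{-1}y^{-1}$, and identify the group of $\ell$-th roots of unity with $\FF_\ell$.

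\begin{lem}\label{cliffordlem}
Let $G/Z$ be an elementary abelian $\ell$-group. Let $\psi\in\Irr(Z)$ be afforded by $\pi$ and have inertia group $T$. For $x\in T$ choose $P_x$ with $P_x\pi(z)P_x^{-1}=\pi(xzx^{-1})$ for all $z\in Z$. Then the scalars $\omega_\psi(x,y)$ given by
$$\pi([x,y])=\omega_\psi(x,y)[P_x,P_y]$$
define an alternating bilinear form on $T/Z$, and every $\chi\in\Irr(G)$ over $\psi$ satisfies
$$\big(\chi(1)/\psi(1)\big)^2=|G:T|^2\,\ell^{\rank(\omega_\psi)}.$$
\end{lem}
\begin{proof}
By \cite[Chapters~6 and~11]{Isa}, $\chi$ is induced from a representation $x\mapsto P_x\ot Q_x$ of $T$, where up to scalars $Q$ is an irreducible projective representation of $T/Z$. This representation sends $[x,y]$ to $\pi([x,y])\ot1$, so $[Q_x,Q_y]=\omega_\psi(x,y)$. The commutator form of an irreducible projective representation of an abelian group is bilinear and alternating, and the square of the degree is the index of its radical.
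\end{proof}

\section{Minimal Nonabelian Quotients}\label{sec:quot}
In this section $G$ is a nonabelian solvable group, and no prime less than $p$ divides $|G|$. Let $K\lhd G$ be maximal such that $G/K$ is nonabelian. Then $(G/K)'$ is the unique minimal normal subgroup of $G/K$. By \cite[Lemma~12.3]{Isa}, one of the following holds for some prime $\ell\geq p$:
\begin{enumerate}[(i)]
\item $G/K$ is an $\ell$-group, its center $Z/K$ is cyclic, and $G/Z$ is elementary abelian;
\item $G/K$ is a Frobenius group with cyclic complement, and its kernel $N/K=(G/K)'$ is an elementary abelian $\ell$-group.
\end{enumerate}

\subsection{Case $G/K$ an $\ell$-Group}
\begin{prop}\label{nilprop}
In case (i), $\Delta(G,Z)\geq0$.
\end{prop}
\begin{proof}
Let $|G:Z|=\ell^n$ and let $\lambda$ be a faithful linear character of $Z/K$. Then $\omega(x,y):=\lambda([x,y])$ is a nondegenerate alternating form on $G/Z$.

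Fix $\psi\in\Irr(Z)$ with inertia group $T$ of index $\ell^t$. Since $\lambda$ is $G$-invariant, $\psi\lambda^i$ has the same inertia group and admits the same matrices $P_x$. So in additive notation $\omega_{\psi\lambda^i}=\omega_\psi+i\omega$ on $T/Z$.

There is a subspace $Y\subset T/Z$ of dimension $u\geq n-2t$ on which $\omega$ is nondegenerate. On $Y$ we can write $\omega_\psi(x,y)=\omega(Ax,y)$ for an endomorphism $A$. The radicals of the forms $(\omega_\psi+i\omega)|_Y$ are the spaces $\ker(A+i)$, whose dimensions sum to at most $u$. Therefore
$$\frac1\ell\sum_{i=0}^{\ell-1}\big(2t+\rank(\omega_{\psi\lambda^i})\big)\geq2t+\Big(1-\frac1\ell\Big)u\geq\Big(1-\frac1p\Big)n.$$
Take the expectation over $\psi$. Each $\psi\lambda^i$ has the same distribution as $\psi$, so Lemma \ref{cliffordlem} and (\ref{drop}) give the claim.
\end{proof}

\subsection{Case $G/K$ a Frobenius Group}
Put $C:=G/N$, $n:=|C|$ and $q:=|N:K|$. The group $L:=\Irr(N/K)$ is a faithful irreducible $\FF_\ell C$-module. So we may identify $L$ with the additive group of $\FF_q$, and $C$ with a subgroup of $\FF_q^\times$ acting by multiplication.

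The group $L$ acts on $\Irr(N)$ by multiplication, and $C$ acts by conjugation. Let $C_\psi$ be the stabilizer of $\psi\in\Irr(N)$ in $C$. As $C$ is cyclic, every $\chi\in\Irr(G)$ over $\psi$ has degree $|C:C_\psi|\psi(1)$. Hence
\begin{equation}\label{top}
h(G)-h(N)=2\log n-2\,\EE\log|C_\psi|.
\end{equation}
Let $\cA\subset\Irr(N)$ be the set of characters fixed by $L$, which are those vanishing outside $K$. Put $\delta:=\PP(\cA)$. The first lemma shows that the characters outside $\cA$ rarely have a nontrivial stabilizer.

\begin{lem}\label{orbitlem}
We have $\EE[1_{\psi\notin\cA}\log|C_\psi|]\leq\frac{1-\delta}{2}\log n$. If $p$ is odd, this expectation is at most $\frac1{2p}\log n$.
\end{lem}
\begin{proof}
Let $O$ be an $L$-orbit with $|O|>1$. Its members have equal measure. Let $C'$ be the stabilizer of the set $O$ in $C$, so that $C_\psi\leq C'$ for $\psi\in O$. If $C'=1$, then $O$ contributes nothing.

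Assume $C'\neq1$. The set $O$ is an affine space over a quotient module of $L$, and $C'$ acts on it by affine maps. For $1\neq c\in C'$ the map $c-1$ is invertible on this quotient. So $c$ has exactly one fixed point in $O$, which must be the fixed point of a generator of $C'$. Thus one member of $O$ has stabilizer $C'$ and the others have trivial stabilizer. The mean of $\log|C_\psi|$ on $O$ is therefore at most $(\log n)/|O|$, which gives the first bound. Moreover $|O|\equiv1\pmod{|C'|}$. If $p$ is odd, then $|O|$ and $|C'|$ are odd, so $|O|>2|C'|\geq2p$.
\end{proof}

Let $\psi\in\cA$ be afforded by $\pi$. For $\lambda\in L$ choose $U_\lambda$ with $U_\lambda\pi(x)U_\lambda^{-1}=\lambda(x)\pi(x)$ for all $x\in N$. By Schur's lemma this is a projective representation of $L$, so
$$\beta_\psi(\lambda,\lambda'):=[U_\lambda,U_{\lambda'}]$$
is an alternating $\FF_\ell$-bilinear form on $L$ depending only on $\psi$. By transport of structure it is invariant under $C_\psi$. For a subspace $D\subset L$, let $N_D$ be the intersection of the kernels of the characters in $D$. Then $K\leq N_D\lhd N$ and $|N:N_D|=|D|$.

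\begin{lem}\label{isolem}
For every subspace $D\subset L$,
$$h(N)-h(N_D)\geq\Big(\delta+\PP\big(\psi\in\cA\text{ and }\beta_\psi(D,D)=0\big)\Big)\log|D|.$$
\end{lem}
\begin{proof}
Let $\psi\in\cA$, and write its restriction to $N_D$ as $e(\theta_1+\cdots+\theta_t)$ with distinct conjugate irreducible characters $\theta_i$. Since $\psi$ vanishes outside $N_D$, we have $e^2t=|D|$. So $(\psi(1)/\theta_i(1))^2=e^2t^2\geq|D|$.

The matrices $U_\lambda$ with $\lambda\in D$ commute with $\pi(N_D)$. They are linearly independent, since conjugation by $\pi(N)$ acts on them through distinct characters. So they span the commutant of $\pi(N_D)$, which has dimension $e^2t$. If $\beta_\psi(D,D)=0$, this algebra is commutative. Then $e=1$ and $(\psi(1)/\theta_i(1))^2=|D|^2$. Now apply (\ref{drop}).
\end{proof}

We will take for $D$ a subfield of $\FF_q$. The next lemma is used to make it large enough. Prime powers are understood to be greater than $1$. For a power $s$ of a prime $r$, put $\Lambda(s):=\log r$, so that $\log n=\sum_{s\mid n}\Lambda(s)$.

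\begin{lem}\label{circlelem}
Let $\mathcal{P}$ be a nonempty finite set of odd prime powers coprime to $\ell$, with weights $\eps_s>0$. Then there exist $s,s'\in\mathcal{P}$, possibly equal, such that every positive integer $d$ with $\ell^d\equiv\pm1\pmod{\mathrm{lcm}(s,s')}$ satisfies
$$\sum_{u\in\mathcal{P}}\Lambda(u)\eps_u\leq\frac{\eps_s+\eps_{s'}}{2}\,d\log(\ell+1).$$
\end{lem}
\begin{proof}
For any prime power $u$ coprime to $\ell$, let $o(u)$ be the order of $\ell$ modulo $u$. For every $a\geq1$ we have $\log(\ell^a-1)=\sum_{o(u)\mid a}\Lambda(u)$. By M\"obius inversion,
$$\sum_{o(u)=a}\Lambda(u)=\log\Phi_a(\ell)\leq\varphi(a)\log(\ell+1),$$
where $\Phi_a$ is the cyclotomic polynomial, of degree $\varphi(a)$.

Let $\Omega$ be the set of complex roots of unity whose order lies in $o(\mathcal{P})$. To $\zeta\in\Omega$ attach an element $s(\zeta)\in\mathcal{P}$ of largest weight among those $u$ for which $o(u)$ is the order of $\zeta$. With $\sigma:=\sum_{\zeta\in\Omega}\eps_{s(\zeta)}$, we obtain
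$$\sum_{u\in\mathcal{P}}\Lambda(u)\eps_u\leq\sigma\log(\ell+1).$$

The points of $\Omega$ cut the unit circle into arcs. Give each arc the mean of the weights at its two ends. These means sum to $\sigma$. So some arc, of length $2\pi g$ with ends $\zeta$ and $\zeta'$, has $(\eps_s+\eps_{s'})/2\geq\sigma g$, where $s:=s(\zeta)$ and $s':=s(\zeta')$.

Let $d$ be as in the statement. If the sign is $+$, then $\zeta^d=\zeta'^d=1$. If it is $-$, then $\ell^d$ has order exactly $2$ modulo $s$ and modulo $s'$, so $\zeta^d=\zeta'^d=-1$. In both cases $dg$ is a positive integer. Hence $\sigma\leq\sigma gd\leq d(\eps_s+\eps_{s'})/2$.
\end{proof}

\begin{prop}\label{frobprop}
In case (ii), there is a subspace $D\subset L$ with $\Delta(G,N_D)\geq0$.
\end{prop}
\begin{proof}
First let $p=2$. By (\ref{top}) and Lemma \ref{orbitlem}, $h(G)-h(N)\geq(1-\delta)\log n$. If $\delta\leq1/2$, take $D=0$. Otherwise take $D=L$: since $q>n$, Lemma \ref{isolem} gives
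$$h(G)-h(K)\geq(1-\delta)\log n+\delta\log q\geq\tfrac12\log(nq).$$

Now let $p$ be odd. For each prime power $s\mid n$, let $\cA_s$ be the set of $\psi\in\cA$ such that $s$ divides $|C_\psi|$, and put $\eps_s:=2\PP(\cA_s)-1$. By (\ref{top}) and Lemma \ref{orbitlem},
$$h(G)-h(N)\geq\Big(2-\frac1p\Big)\log n-2\sum_{s\mid n}\Lambda(s)\PP(\cA_s),$$
that is,
\begin{equation}\label{loss}
\Delta(G,N)\geq-\sum_{s\mid n}\Lambda(s)\eps_s.
\end{equation}
If no $\eps_s$ is positive, take $D=0$. Otherwise apply Lemma \ref{circlelem} to those $s$ with $\eps_s>0$. Let $s,s'$ be the resulting pair, and put $\eps:=(\eps_s+\eps_{s'})/2\leq1$. Choose $c\in C$ of order $\mathrm{lcm}(s,s')$, and let $D$ be the subfield $\FF_\ell[c+c^{-1}]$ of $\FF_q$, of order $\ell^d$.

The polynomial with roots $c$ and $c^{-1}$ has coefficients in $D$. So $c^{\ell^d}=c^{\pm1}$, and Lemma \ref{circlelem} applies to $d$. Then (\ref{loss}) gives
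\begin{equation}\label{loss2}
\Delta(G,N)\geq-\eps d\log(\ell+1)\geq-\eps d\log\ell-d/\ell.
\end{equation}

Let $\psi\in\cA_s\cap\cA_{s'}$. As $C$ is cyclic, $c\in C_\psi$, so $\beta_\psi(cx,y)=\beta_\psi(x,c^{-1}y)$. Thus multiplication by $c+c^{-1}$, and hence by any element of $D$, is self-adjoint for $\beta_\psi$. For $x,y\in D$ this gives $\beta_\psi(x,y)=\beta_\psi(1,xy)=\beta_\psi(y,x)$. Since $\beta_\psi$ is alternating and $\ell$ is odd, $\beta_\psi(D,D)=0$. Moreover
$$\PP(\cA_s\cap\cA_{s'})\geq\PP(\cA_s)+\PP(\cA_{s'})-\delta=1+\eps-\delta.$$
By Lemma \ref{isolem}, $\Delta(N,N_D)\geq(\eps+1/p)\,d\log\ell$. Adding (\ref{loss2}), we get
$$\Delta(G,N_D)\geq d\Big(\frac{\log\ell}{p}-\frac1\ell\Big)\geq0,$$
because $\ell\geq p\geq3$.
\end{proof}

\section{The Upper Bound}\label{sec:upper}
\begin{thm}\label{upperthm}
Let $G$ be a solvable group whose order has no prime divisor less than the prime $p$. Then $G$ has an abelian subnormal subgroup $A$ with
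$$|G:A|\leq\exp\Big(\frac{p}{p-1}\,h(G)\Big)\leq b(G)^{2+2/(p-1)}.$$
\end{thm}
\begin{proof}
We use induction on $|G|$, and may assume $G$ is nonabelian. By Propositions \ref{nilprop} and \ref{frobprop}, there is a proper subnormal subgroup $M$ with $(1-1/p)\log|G:M|\leq h(G)-h(M)$. By induction $M$ has an abelian subnormal subgroup $A$ with $(1-1/p)\log|M:A|\leq h(M)$. Add the two inequalities.
\end{proof}

\begin{cor}
Every group $G$ of odd order has an abelian subnormal subgroup of index at most $b(G)^3$.
\end{cor}

\section{Alternating Forms with Prescribed Degeneracy}\label{sec:forms}
Let $k$ be an odd integer, larger than a suitable absolute constant. Put $m:=2k+1$ and $[m]:=\{1,\dots,m\}$. Let $F:=\FF_p^m$ with basis $e_1,\dots,e_m$, and write $e_S$ for the exterior monomial indexed by $S\subset[m]$. Put
$$V:=\Lambda^kF,\qquad\kappa:=\binom{2k}{k-1},\qquad\nu:=\binom{2k}{k},$$
so that $\dim V=\kappa+\nu$. As $k$ is odd, each $f\in F$ defines an alternating form
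$$B_f(u,u'):=f\wedge u\wedge u'\in\Lambda^mF=\FF_p$$
on $V$. For $f\neq0$ its radical is $K_f:=f\wedge\Lambda^{k-1}F$, of dimension $\kappa$. A subspace of $V$ is isotropic for all $B_f$ if and only if it is self-annihilating.

\begin{prop}\label{stabprop}
Let $U\subset V$ be self-annihilating with $\dim U\geq(1-k^{-3})\kappa$. Then there is $0\neq f\in F$ such that $\dim U-\dim(U\cap K_f)\leq\kappa/(16k)$.
\end{prop}

The proof is given in \S\ref{sec:proof}.

We use initial sets as in \cite{SW}. Give the basis vectors real weights, and let the weight of a set be the sum of the weights of its elements. Suppose the sets of a given size have distinct weights. The \textbf{initial set} $\ini(u)$ of a nonzero vector $u$ of that degree is the heaviest $S$ such that $e_S$ occurs in $u$. For a subspace $U$, the family $\ini(U)$ of initial sets has $\dim U$ members. If $\ini(u)$ and $\ini(u')$ are disjoint, then $u\wedge u'$ is nonzero and its heaviest monomial is indexed by their union. The \textbf{distance} between two $k$-sets $S$ and $T$ is $|S\setminus T|$. This is a metric.

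\subsection{Construction}
Let $r:=\lfloor\kappa/k^{11}\rfloor$, and let $H_1,\dots,H_r$ be hyperplanes of $F$, not necessarily distinct. For $0\neq f\in F$ put
$$j(f):=|\{i\mid f\in H_i\}|.$$
Let $E$ be the external direct sum $H_1\oplus\cdots\oplus H_r$, and fix a basis of $E$.

\begin{lem}\label{setslem}
For each basis vector $x$ of $E$ and each pair $\{a,b\}\subset[m]$, one can choose a $k$-set $S(x;a,b)\subset[m]\setminus\{a,b\}$, such that any two of the chosen sets intersect and have distance at least $5$.
\end{lem}
\begin{proof}
We choose the sets one at a time among those having at least three elements in $\{1,\dots,5\}$. Any two such sets intersect. For given $a,b$ there are at least $\binom{2k-4}{k-3}\geq\kappa/20$ candidates. There are $2kr\binom m2\leq5k^3r$ sets to choose, and each choice excludes at most $\sum_{i\leq4}\binom ki\binom{k+1}i<k^8/100$ candidates. Since $5k^3r\cdot k^8/100\leq\kappa/20$, a candidate always remains.
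\end{proof}

Define a linear map $v:E\to V$ on the basis by $v(x):=\sum_{\{a,b\}}e_{S(x;a,b)}$, and let $v_i$ be its restriction to the summand $H_i$. Put
$$W:=\mathrm{span}\{g\wedge v_i(g)\mid 1\leq i\leq r,\ g\in H_i\}\subset\Lambda^{k+1}F,\qquad V':=\{u\in V\mid W\wedge u=0\}.$$
We will study the forms $B_f|_{V'}$. As the chosen sets intersect, $v(E)\wedge v(E)=0$, so $v(E)\subset V'$.

The map $F\ot E\to\Lambda^{k+1}F$, $g\ot x\mapsto g\wedge v(x)$, is injective. Indeed, no $(k+1)$-set contains two chosen sets. So $\sum_xg_x\wedge v(x)=0$ implies $g_x\wedge e_{S(x;a,b)}=0$ for all $x,a,b$, and then the coordinates $a$ and $b$ of $g_x$ vanish. The space $W$ is the image of $\bigoplus_i\Gamma_i$, where $\Gamma_i:=\mathrm{span}\{g\ot g\mid g\in H_i\}$ is the space of symmetric tensors in $H_i\ot H_i$. Hence
\begin{equation}\label{dimW}
\dim W=rk(2k+1)\leq k^{-3}\kappa,\qquad\dim V'=\kappa+\nu-\dim W.
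\end{equation}

\subsection{Reduction Modulo a Vector}
Fix $0\neq f\in F$. Put $\bar F:=F/\langle f\rangle$, and denote images in $\Lambda\bar F$ by bars. Then $V/K_f=\Lambda^k\bar F$, and the wedge product identifies $\Lambda^{k+1}\bar F$ with the dual of $K_f$. Choose $a_0$ with $f_{a_0}\neq0$. Initial sets in $\Lambda\bar F$ refer to the basis $\{\bar e_b\mid b\neq a_0\}$, with weights linearly independent over $\mathbb{Q}$.

For $X\subset\Lambda^k\bar F$, let $\partial X$ be the span of $\bar F\wedge X$. For a family $\cX$ of $k$-subsets of $[m]\setminus\{a_0\}$, let $\partial\cX$ be the family of $(k+1)$-subsets of $[m]\setminus\{a_0\}$ containing a member of $\cX$. Then $\ini(\partial X)\supset\partial\,\ini(X)$. Let $\cL$ be the family of the sets $\ini(\bar e_S)$, where $S$ runs over the chosen sets with $\bar e_S\neq0$.

\begin{lem}\label{modlem}
\begin{enumerate}[(1)]
\item Distinct chosen sets give members of $\cL$ at distance at least $3$. The sum of the spaces $\bar F\wedge\bar e_S$ over the chosen sets is direct, and has dimension $|\partial\cL|$.
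\item The map $\bar F\ot E\to\Lambda^{k+1}\bar F$, $\bar g\ot x\mapsto\bar g\wedge\overline{v(x)}$, is injective.
\item $\dim\bar W=\dim W-j(f)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Since $\bar e_{a_0}$ is a linear combination of the other $\bar e_b$, the set $\ini(\bar e_S)$ has distance at most $1$ from $S$. This gives the first claim. A nonzero $\bar e_S$ is decomposable, so $\bar F\wedge\bar e_S$ has dimension $k$. Its initial family therefore consists of the $k$ sets in $\partial\{\ini(\bar e_S)\}$. These families are pairwise disjoint, which gives the second claim.

(2) Suppose $\sum_x\bar g_x\wedge\overline{v(x)}=0$. By (1), $f\wedge g_x\wedge e_{S(x;a,b)}=0$ for all $x,a,b$. So the coefficient of $e_a\wedge e_b$ in $f\wedge g_x$ vanishes for all $a,b$, and $\bar g_x=0$.

(3) By (2), $\bar W$ is isomorphic to the direct sum of the images $\bar\Gamma_i\subset\bar F\ot H_i$. The kernel of $\Gamma_i\to\bar\Gamma_i$ is $\Gamma_i\cap(f\ot H_i)$. This is $\langle f\ot f\rangle$ if $f\in H_i$, and zero otherwise.
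\end{proof}

\begin{lem}\label{halllem}
Let $\cX$ be a family of $k$-subsets of $[m]\setminus\{a_0\}$ with $\cX\cap\cL=\emptyset$ and $|\cX|\leq\nu/(16k)$. Then $|\partial\cX\setminus\partial\cL|\geq|\cX|$.
\end{lem}
\begin{proof}
For a $(k+1)$-set $T$, let $d(T)$ be the number of members of $\cX$ contained in $T$. A member of $\cX$ has distance $1$ from at most one member of $\cL$. So at most one of its $k$ supersets lies in $\partial\cL$, and
$$\sum_{T\in\partial\cX\setminus\partial\cL}d(T)\geq(k-1)|\cX|.$$

Let $z$ be the indicator vector of $\cX$, and let $J$ be the adjacency matrix of the Johnson graph $J(2k,k)$. Then $\sum_Td(T)^2=z^t(kI+J)z$. By \cite[Theorem~9.1.2]{BCN}, the eigenvalues of $kI+J$ are $(k-i)(k-i+1)$ for $0\leq i\leq k$, with multiplicities $\binom{2k}{i}-\binom{2k}{i-1}$. Let $\Pi$ be the orthogonal projection onto the sum of the eigenspaces with $i=0,1$. It has rank $2k$, so by symmetry its diagonal entries are $2k/\nu$. As $\Pi$ is positive semidefinite, no entry is larger. Hence $z^t\Pi z\leq2k|\cX|^2/\nu\leq|\cX|/8$, and
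$$\sum_Td(T)^2\leq(k-1)(k-2)|\cX|+(4k-2)z^t\Pi z\leq(k-1)^2|\cX|.$$
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{lem}\label{expandlem}
If $X\subset\Lambda^k\bar F$ is a subspace of dimension at most $\nu/(16k)$, then
$$\dim(\partial X+\bar W)\geq\dim X+\dim\bar W.$$
\end{lem}
\begin{proof}
Say that a bilinear map $\bar F\times Y\to Y'$ \textbf{expands} if the span $\bar FX$ has dimension at least $\dim X$, for every subspace $X\subset Y$ of dimension at most $\nu/(16k)$. If $Y_0\subset Y$ and $\bar FY_0\subset Y_0'\subset Y'$, then
$$\dim\bar FX\geq\dim\bar F(X\cap Y_0)+\dim\big((\bar FX+Y_0')/Y_0'\big).$$
So $(Y,Y')$ expands whenever $(Y_0,Y_0')$ and $(Y/Y_0,Y'/Y_0')$ do. In particular the property passes to direct sums.

We must show that $(\Lambda^k\bar F,\Lambda^{k+1}\bar F/\bar W)$ expands. Let $Y_1:=\overline{v(E)}$, and let $Y_2\supset Y_1$ be the span of the $\bar e_S$ over all chosen sets. Since $\bar W\subset\partial Y_1$, it suffices to treat the following three pairs.

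\medskip\noindent
1. The pair $(Y_1,\partial Y_1/\bar W)$.

By Lemma \ref{modlem}(2), this is the direct sum of the pairs $(H_i,(\bar F\ot H_i)/\bar\Gamma_i)$. Let $X\subset H_i$ have dimension $t$. If $f\notin H_i$, then $\bar F\cong H_i$ and the bilinear map is the wedge product $H_i\times H_i\to\Lambda^2H_i$. So $\dim\bar FX=t(2k-t)+\binom t2\geq t$. If $f\in H_i$, the projection of $\bar F\ot H_i$ onto $(F/H_i)\ot H_i$ kills $\bar\Gamma_i$. It maps $\bar FX$ onto $(F/H_i)\ot X$, which has dimension $t$.

\medskip\noindent
2. The pair $(Y_2/Y_1,\partial Y_2/\partial Y_1)$.

Extend scalars to the algebraic closure, which does not change dimensions. It suffices to find one $g$ such that multiplication by $\bar g$ is injective on this pair. Any two chosen sets $S,T$ intersect, so $\langle f,e_b\mid b\in S\cup T\rangle$ has dimension at most $2k$. Take $g$ outside all these proper subspaces.

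By Lemma \ref{modlem}(1), the pair is a direct sum over the basis vectors $x$ of $E$. Fix $x$, and let $S$ run over the sets $S(x;a,b)$ with $\bar e_S\neq0$. Suppose $y=\sum_S\alpha_S\bar e_S$ satisfies $\bar g\wedge y=\bar g'\wedge\overline{v(x)}$. By directness $(\alpha_S\bar g-\bar g')\wedge\bar e_S=0$, so $\alpha_Sg-g'\in\langle f,e_b\mid b\in S\rangle$ for each $S$. Subtracting two of these relations gives $\alpha_S=\alpha_T$, by the choice of $g$. Hence $y\in Y_1$.

\medskip\noindent
3. The pair $(\Lambda^k\bar F/Y_2,\Lambda^{k+1}\bar F/\partial Y_2)$.

Let $X\supset Y_2$ with $\dim(X/Y_2)\leq\nu/(16k)$. Since $\ini(Y_2)=\cL$, we have $\ini(X)=\cL\sqcup\cX$ with $|\cX|=\dim(X/Y_2)$. By Lemmas \ref{modlem}(1) and \ref{halllem},
\[\dim\partial X-\dim\partial Y_2\geq|\partial\cL\cup\partial\cX|-|\partial\cL|\geq|\cX|.\qedhere\]
\end{proof}

\subsection{Ranks and Isotropic Subspaces}
\begin{prop}\label{formsprop}
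\begin{enumerate}[(1)]
\item For every $f\neq0$, $\rank(B_f|_{V'})\leq\nu-2j(f)$.
\item Every self-annihilating subspace of $V'$ has codimension at least $\nu-\max_{f\neq0}j(f)$ in $V'$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The radical of $B_f|_{V'}$ contains $K_f\cap V'$, which is the annihilator of $\bar W$ in $K_f$. By Lemma \ref{modlem}(3) this space has dimension $\kappa-\dim W+j(f)$. If $f\in H_i$, then $v_i(f)\in V'$ and $f\wedge v_i(f)\in W$, so $v_i(f)$ also lies in the radical. By Lemma \ref{modlem}(2), these $j(f)$ vectors are linearly independent modulo $K_f$. So the radical has dimension at least $\kappa-\dim W+2j(f)$, and (\ref{dimW}) gives the claim.

(2) Let $U\subset V'$ be self-annihilating. If $\dim U\leq\kappa-\dim W$, its codimension is at least $\nu$. Otherwise Proposition \ref{stabprop} applies by (\ref{dimW}). It gives $f\neq0$ such that the image $\bar U$ of $U$ in $V/K_f$ has dimension at most $\kappa/(16k)\leq\nu/(16k)$. The space $U\cap K_f$ is annihilated by $W$ and by $F\wedge U$. So by Lemma \ref{expandlem},
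$$\dim U=\dim\bar U+\dim(U\cap K_f)\leq\dim\bar U+\kappa-\dim(\partial\bar U+\bar W)\leq\kappa-\dim\bar W.$$
The right side equals $\kappa-\dim W+j(f)$, so $U$ has codimension at least $\nu-j(f)$ in $V'$.
\end{proof}

\section{The Lower Bound and the Best Exponent}\label{sec:lower}
\begin{thm}\label{lowerthm}
There are absolute constants $c_1,c_2>0$ such that for every prime $p$, there is a $p$-group $G$ of class two in which every abelian subgroup $A$ satisfies
$$|G:A|\geq b(G)^{2+c_1/(p\log^{11}p)}.$$
Moreover $\log_pb(G)\leq c_2\,p\log^{13}p$, and $G$ has exponent $p$ if $p$ is odd.
\end{thm}
\begin{proof}
Among the odd $k$ large enough for \S\ref{sec:forms}, take the least one with $r\geq1200\,mp\log p$. Since $\kappa$ has order $4^k/\sqrt k$, we have $k=O(\log p)$ and $\kappa=O(p\log^{13}p)$.

Choose $H_1,\dots,H_r$ independently and uniformly at random. For fixed $f\neq0$, $j(f)$ is binomial with mean
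$$\mu:=r\,\frac{p^{m-1}-1}{p^m-1}\geq\frac r{2p}.$$
By the Chernoff bound, $|j(f)-\mu|>\mu/10$ has probability at most $2e^{-\mu/300}\leq2p^{-2m}$. There are fewer than $p^m$ vectors $f\neq0$, so we can fix hyperplanes with $0.9\mu\leq j(f)\leq1.1\mu$ for all of them.

Choose a bilinear map $\tau:V'\times V'\to\Lambda^{2k}F$ with $\tau(u,u')-\tau(u',u)=u\wedge u'$, taking $\tau(u,u')=\frac12u\wedge u'$ if $p$ is odd. Let $G:=V'\times\Lambda^{2k}F$ with the product
$$(u,z)(u',z'):=(u+u',\,z+z'+\tau(u,u')).$$
The commutator of these two elements is $(0,u\wedge u')$. The subgroup $Z:=0\times\Lambda^{2k}F$ is central, and $G$ has exponent $p$ if $p$ is odd. The irreducible characters of $Z$ correspond to the vectors $f\in F$, and the associated forms in Lemma \ref{cliffordlem} are the $B_f|_{V'}$. An abelian subgroup $A$ projects to a self-annihilating subspace of $V'$. So by Proposition \ref{formsprop},
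$$b(G)^2\leq p^{\nu-1.8\mu},\qquad|G:A|\geq p^{\nu-1.1\mu}.$$
In particular $G$ is nonabelian and $b(G)\leq p^{\nu/2}\leq p^{\kappa}$. Therefore
$$|G:A|\geq b(G)^2p^{0.7\mu}\geq b(G)^{2+1.4\mu/\nu}.$$
Finally $r\geq\kappa/(2k^{11})$ and $\nu\leq2\kappa$, so $\mu/\nu\geq1/(8pk^{11})$.
\end{proof}

An abelian subgroup of a direct product lies in the product of its projections. So the same lower bound on $|G:A|$ holds for all direct powers of $G$. Thus allowing a factor that depends on $p$ in Definition \ref{gammadef} would not affect the following conclusion.

\begin{cor}\label{maincor}
For every prime $p$,
$$2+\frac{c_1}{p\log^{11}p}\leq\gamma_p\leq\gamma_{\geq p}\leq2+\frac2{p-1}.$$
In particular both exponents are $2+p^{-1+o(1)}$ as $p\to\infty$.
\end{cor}

The two theorems also locate the first degree at which the exponent $2$ fails.

\begin{cor}
Let $e_p$ be the least $e$ for which some $p$-group with $b(G)=p^e$ has no abelian subgroup of index at most $p^{2e}$. Then $(p-1)/2\leq e_p\leq c_2\,p\log^{13}p$.
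\end{cor}
\begin{proof}
If $2e<p-1$, Theorem \ref{upperthm} gives an abelian subgroup of index less than $p^{2e+1}$. The upper bound follows from Theorem \ref{lowerthm}.
\end{proof}

\section{Proof of Proposition \ref{stabprop}}\label{sec:proof}
The \textbf{star} with center $a\in[m]$ is the family of all $k$-sets containing $a$. It has $\kappa$ members. By the Erd\H{o}s--Ko--Rado theorem, no intersecting family of $k$-sets is larger. We need the following special case of the removal lemma of Das and Tran.

\begin{thm}[Theorem 1.2 of \cite{DT}]\label{dtthm}
There is an absolute constant $c_0>1$ with the following property. Let $m=2k+1$, and let $\cI$ be an intersecting family of $(1-\alpha)\kappa$ subsets of $[m]$ of size $k$, where $0\leq2\alpha\leq1/((20c_0)^2m)$. Then the symmetric difference of $\cI$ and some star has at most $c_0\alpha m\kappa$ members.
\end{thm}

\begin{proof}[Proof of Proposition \ref{stabprop}]
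Put $\eta:=3c_0/k^2$, so that $\eta\leq1/(16k)$ for large $k$. For any basis of $F$ and any weights that separate the $k$-sets, $\ini(U)$ is an intersecting family with at least $(1-k^{-3})\kappa$ members. By Theorem \ref{dtthm}, it differs from some star in at most $\eta\kappa$ members. Call the center of this star the center of $\ini(U)$. Two distinct stars share $\binom{2k-1}{k-2}<\kappa/2$ members. So the center is unique, and
\begin{equation}\label{center}
\text{if at least $0.6\kappa$ members of $\ini(U)$ contain $a$, then its center is $a$.}
\end{equation}

Start with weights $w_1,\dots,w_m$ linearly independent over $\mathbb{Q}$, and let $a$ be the center of $\ini(U)$. As in a Gr\"obner walk \cite{CKM}, we follow the initial family along a path of weights. Replace $w_a$ by a parameter $t$ decreasing from $w_a$ to $-\infty$. Call $t$ critical if two $k$-sets have the same weight. There are finitely many critical values, and $\ini(U)$ is constant between them.

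\medskip\noindent
Claim: if the center is $a$ just above a critical value $t_0$, then it is $a$ just below $t_0$, possibly after replacing $e_a$ by $e_a+\lambda e_b$ for some $b\neq a$ and $\lambda\in\FF_p$.

\medskip
The claim implies the proposition. Indeed, after passing all critical values we have a basis, with $a$-th vector $f$, in which the center is $a$ for $t\ll0$. For such $t$, every $k$-set containing $a$ is lighter than every $k$-set avoiding $a$. So $a\in\ini(u)$ if and only if $u\in K_f$. Hence $\dim U-\dim(U\cap K_f)$ is the number of members of $\ini(U)$ avoiding $a$, which is at most $\eta\kappa$.

To prove the claim, let $S\neq T$ be $k$-sets of equal weight at $t_0$. By linear independence exactly one of them contains $a$, say $S$. Put $P:=T\setminus S$ and $Q:=S\setminus(T\cup\{a\})$. Then $t_0=\sum_{i\in P}w_i-\sum_{i\in Q}w_i$, so $P$ and $Q$ depend only on $t_0$. Thus the ties at $t_0$ are exactly the pairs
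$$\{R\cup Q\cup\{a\},\ R\cup P\},$$
where $R$ is a set of size $k-|P|$ disjoint from $P\cup Q\cup\{a\}$. No $k$-set lies in two pairs, and there are $\binom{m-2|P|}{k-|P|}$ pairs.

Grade $\Lambda F$ by the weights at $t_0$. For each weight $\xi$, let $U_\xi$ be the space of components of weight $\xi$ of those vectors in $U$ that have no heavier component. Let $\cI^+$ and $\cI^-$ be the initial families of $U$ just above and just below $t_0$. Each is the union of the corresponding initial families of the spaces $U_\xi$. In particular they agree outside the tied pairs.

\medskip\noindent
\textbf{Case (i).} Assume $|P|\geq2$. There are at most $\binom{2k-3}{k-2}\leq\kappa/4$ tied pairs. So at least $(3/4-\eta)\kappa$ members of $\cI^-$ contain $a$, and the claim follows from (\ref{center}).

\medskip\noindent
\textbf{Case (ii).} Assume $P=\{b\}$, so $Q=\emptyset$ and $t_0=w_b$. Now $R$ runs over the $(k-1)$-subsets of $[m]\setminus\{a,b\}$. Their number is $n:=\binom{2k-1}{k-1}$, and $\kappa/2\leq n\leq0.6\kappa$. Call $R$ good if $R\cup\{a\}\in\cI^+$. All but at most $\eta\kappa$ of these sets are good. For each good $R$, choose $u_R\in U$ whose heaviest component at $t_0$ has the form
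$$(e_a+\lambda_Re_b)\wedge e_R.$$
If $R$ and $R'$ are good and disjoint, then $u_R\wedge u_{R'}$ has the component $\pm(\lambda_R-\lambda_{R'})\,e_a\wedge e_b\wedge e_R\wedge e_{R'}$. Since $U$ is self-annihilating, $\lambda_R=\lambda_{R'}$.

Consider the graph on the sets $R$ in which disjoint sets are adjacent. It is vertex-transitive. Two sets differing by one exchange have a common neighbor, so its diameter is at most $2k-2$. Choose two vertices independently and uniformly, and then a uniformly random shortest path between them. By symmetry, each vertex lies on this path with probability at most $2k/n$. So all vertices of the path are good with probability at least $1-2k\eta\kappa/n\geq1/2$, and in that event its two ends have the same $\lambda_R$. Therefore some $\lambda\in\FF_p$ equals $\lambda_R$ for at least $n/2$ good sets $R$.

Replace $e_a$ by $e_a+\lambda e_b$. As $t_0=w_b$, this changes neither the grading nor the spaces $U_\xi$. For each good $R$ with $\lambda_R=\lambda$, the heaviest component of $u_R$ is now a single monomial. So $\cI^-$, computed in the new basis, contains $R\cup\{a\}$. It also contains every member of the old $\cI^+$ that includes both $a$ and $b$, since these sets are not tied. Thus it misses at most $n/2+\eta\kappa\leq0.4\kappa$ members of the star with center $a$, and the claim follows from (\ref{center}).
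\end{proof}

\end{document}
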